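\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\wE}{\widetilde E}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Tn}{Tn}

\begin{document}
\title{Deformation cohomology of free symmetric categories.\\ Arbitrary algebras and arbitrary characteristic}
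\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the deformation cohomology ring of the free symmetric tensor category on an object with an arbitrary algebra of endomorphisms, over an arbitrary field. It is a completed tensor product of cohomology rings of Eilenberg--MacLane spaces, with explicitly listed factors. For scalar endomorphisms the third cohomology is infinite dimensional in every positive characteristic, which corrects a theorem of Davydov and Elbehiry. In the scalar case we also find the whole formal moduli space of tensor structures.
\end{abstract}

\tableofcontents

\section{Introduction}

First order deformations of the associativity constraint of a tensor category $\mathcal C$ are classified by the degree three part of a graded algebra $H^*(\mathcal C)$, its deformation (or Davydov--Yetter) cohomology \cite{da,ye}. The subject of this paper is the free symmetric tensor category $\cS(A)$ on one object with endomorphism algebra $A$. We write $\cS=\cS(k)$, where $k$ is the ground field.

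Davydov and Elbehiry \cite{de} treated two cases.\footnote{All references to \cite{de} are to the arXiv version of August 2019.} Their theorem 4.10 states that in odd characteristic $H^*(\cS)$ is an exterior algebra $\Lambda(e_1,e_3,e_5,\dots)$. Their theorem 4.14 states that $H^*(\cS(A))=\Lambda^*(A)$ for a commutative domain $A\ne k$. They filter the deformation complex and compare the graded pieces with the cochains of a cube relative to its boundary. This comparison goes back to Drinfeld \cite{dr}, and in characteristic zero it was formulated for any representation of a symmetric group by \v Severa and Willwacher \cite{sw}. It involves passing to $S_n$-invariants, which need not preserve exactness in characteristic $p\le n$. Later work has clarified the higher structures on the deformation complex \cite{bd} and its behaviour under completions of the category \cite{ma}, but we know of no further computation for $\cS(A)$.

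Here we compute the ring $H^*(\cS(A))$ with no assumptions on $A$ or $k$ (theorem \ref{main}). The input is the sequence of spaces
$$Z_m(A)=\{z\in A^{\ot m}\mid b^{(i)}z=zb^{(i+1)}\ \text{ for all } b\in A,\ i\in\bZ/m\},\qquad m\ge1,$$
where $b^{(i)}$ is $b$ placed in the $i$-th factor, together with the signed cyclic shift $\tau$ on $Z_m(A)$. Each Jordan block of $\tau$ with eigenvalue $1$ contributes tensor factors $H^*(K(\bZ,j);k)$, where $j$ runs over an interval determined by $m$ and the size of the block.

In characteristic zero the answer is the free graded commutative algebra on the spaces $Z_m(A)^\tau$, placed in degree $m$ (corollary \ref{zero}). In any characteristic, a commutative algebra $A$ has $H^*(\cS(A))=\Lambda^*(A)$ if and only if it has no non-zero finite dimensional ideals (corollary \ref{ext}). Thus the second theorem of \cite{de} holds for infinite dimensional domains and fails for finite field extensions. The formula of the first theorem is correct in characteristic zero and in no other. In characteristic $p$ the space $H^3(\cS)$ is a product of lines indexed by $3$ and the powers $p^a>3$ (theorem \ref{one}). Example \ref{hand} gives an extra class which can be checked by hand.

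We then decide which of the new classes extend to higher order. In characteristic zero the moduli space of tensor structures on $\cS$ is one dimensional \cite{da}. We prove that in odd characteristic $p$ the formal moduli space is the formal neighbourhood of the origin in
$$\operatorname{Spec}\ k[u,x_1,x_2,\dots]\big/\big(u^{(p-1)/2}\big),$$
and that in characteristic $2$ it is smooth of infinite dimension (theorem \ref{moduli}). The coordinate $u$ is the Hecke parameter, and the $x_a$ are the coefficients of an automorphism of the additive group.

Throughout, $k$ is a field of characteristic $p\ge0$, and algebras are associative and unital.

\section{Deformation complex of a free symmetric category}

\subsection{Cochains and coloured sets}

The category $\cS(A)$ has objects $[n]$, $n\ge0$, with $[m]\ot[n]=[m+n]$. The endomorphism algebra of $[n]$ is the skew group algebra $A^{\ot n}*S_n$, and all morphisms between different objects are zero \cite{dm}. The component $E^r$ of the deformation complex consists of the natural endomorphisms of the $r$-fold tensor product. So $E^r$ is the direct \emph{product}, over all $n_1,\dots,n_r\ge0$, of the centralisers of $\End[n_1]\ot\dots\ot\End[n_r]$ in $\End[n_1+\dots+n_r]$.

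We use the following equivalent description. For a finite set $T$ let $M_T$ be the centraliser of $A^{\ot T}$ in $A^{\ot T}*S_T$. For $U\subset T$ we have $M_U\subset M_T$. An \emph{$r$-coloured set} is a finite set $T$ with an ordered decomposition $(T_1,\dots,T_r)$ into possibly empty subsets. Subsets of $T$ inherit the colouring. An element $a\in E^r$ is a rule assigning $a(T)\in M_T$ to each $r$-coloured set, compatibly with colour preserving bijections.

The codegeneracies insert an empty set. The cofaces are
$$(\partial_ia)(T_0,\dots,T_r)=\begin{cases}a(T_1,\dots,T_r),&i=0,\\ a(T_0,\dots,T_{i-1}\cup T_i,\dots,T_r),&1\le i\le r,\\ a(T_0,\dots,T_{r-1}),&i=r+1,\end{cases}$$
the differential is $\sum(-1)^i\partial_i$, and the cup product is
\begin{equation}\label{cup}
(a\cup b)(T_1,\dots,T_{r+s})=a(T_1,\dots,T_r)\,b(T_{r+1},\dots,T_{r+s}).
\end{equation}

\subsection{Splitting by weight}

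Let $\wE$ be the same graded algebra with modified outer cofaces. We let $\tilde\partial_0a$ agree with $\partial_0a$ if $T_0=\emptyset$ and vanish otherwise. Likewise $\tilde\partial_{r+1}a$ agrees with $\partial_{r+1}a$ if $T_r=\emptyset$ and vanishes otherwise. All operators now preserve the cardinality of $T$, which we call the \emph{weight}. Hence $\wE=\prod_{n\ge0}\wE_n$.

Let $\bS=\Delta^1/\partial\Delta^1$ be the simplicial circle. The $r$-simplices of $\bS^{\wedge n}$ other than the base point are the $r$-colourings of $\{1,\dots,n\}$. Writing $\wC^*$ for the cosimplicial space of cochains vanishing at the base point, we get
\begin{equation}\label{hor}
\wE_n=\wC^*\big(\bS^{\wedge n};M_{\{1,\dots,n\}}\big)^{S_n}.
\end{equation}
After normalisation these are the horizontal complexes of \cite{de}. The next proposition says that the filtration used there splits multiplicatively. The summation over subsets is borrowed from the theory of partial permutations \cite{ik}.

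\begin{prop}\label{split}
The formula $\Psi(a)(T)=\sum_{U\subset T}a(U)$ defines an isomorphism $\Psi:\wE\to E$ of cosimplicial vector spaces which preserves the cup product.
\end{prop}
\begin{proof}
The inverse is given by $\Psi^{-1}(a)(T)=\sum_{U\subset T}(-1)^{|T\setminus U|}a(U)$. The map $\Psi$ clearly commutes with codegeneracies. It commutes with inner cofaces and with \eqref{cup}, because a subset of a disjoint union is a pair of subsets. Only the subsets with $U_0=\emptyset$ contribute to $\Psi(\tilde\partial_0a)(T_0,\dots,T_r)$, so this element equals $\Psi(a)(T_1,\dots,T_r)$. Thus $\Psi\tilde\partial_0=\partial_0\Psi$, and the last coface is treated in the same way.
\end{proof}

\subsection{Cycles and divided powers}

We have $M_T=\bigoplus_{\sigma\in S_T}Z_\sigma\sigma$, where $Z_\sigma\subset A^{\ot T}$ is defined by the equations $b^{(i)}z=zb^{(\sigma i)}$ for $b\in A$ and $i\in T$. Equations belonging to different cycles of $\sigma$ involve different tensor factors. So $Z_\sigma$ is the tensor product of the corresponding spaces for the cycles of $\sigma$. For $B\neq\emptyset$ let $M^c_B\subset M_B$ be the sum of the terms with $\sigma$ transitive on $B$. Then
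\begin{equation}\label{exp}
M_T=\bigoplus_{\{B_1,\dots,B_w\}}M^c_{B_1}\ot\dots\ot M^c_{B_w},
\end{equation}
where the sum is over unordered partitions of $T$ into non-empty blocks.

Let $P_m\subset\wE_m$ be the direct summand of cochains with values in $M^c$, and put $P=\bigoplus_{m\ge1}P_m$. All long cycles are conjugate to $g=(1\,2\dots m)$, whose centraliser is the cyclic group $G=\langle g\rangle$. Hence \eqref{hor} gives
\begin{equation}\label{pm}
P_m=\wC^*\big(\bS^{\wedge m};Z_m(A)\big)^{G},
\end{equation}
where $g$ acts on $Z_m(A)=Z_g$ by permuting the tensor factors.

For a vector space $V$ let $\Gamma(V)=\bigoplus_{w\ge0}\Gamma^w(V)$, with $\Gamma^w(V)=(V^{\ot w})^{S_w}$, be the divided power algebra under the shuffle product. Applying $\Gamma$ in each degree to a cosimplicial space gives a cosimplicial commutative algebra. We equip its cochain complex with the Alexander--Whitney product.

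\begin{prop}\label{gamma}
There is a weight preserving isomorphism of differential graded algebras $\Gamma(P)\simeq\bigoplus_n\wE_n$.
\end{prop}
\begin{proof}
An element $\gamma\in(P^r)^{\ot w}$ is a natural rule which assigns an element of $M^c_{B_1}\ot\dots\ot M^c_{B_w}$ to non-empty $r$-coloured sets $B_1,\dots,B_w$, and which vanishes when their total size is large. It lies in $\Gamma^w(P^r)$ if and only if it is compatible with reordering the sets. In that case put
$$a(T)=\sum_{\{B_1,\dots,B_w\}}\gamma(B_1,\dots,B_w),$$
summing over partitions of $T$ into $w$ blocks. By \eqref{exp} this is a bijection $\Gamma(P^r)\to\bigoplus_n\wE^r_n$. It is cosimplicial, since a colour is absent from $T$ exactly when it is absent from every block. It takes the shuffle product to
$$(a\cdot b)(T)=\sum_{U\subset T}a(U)\,b(T\setminus U).$$

The Alexander--Whitney product of $a\in\wE^r$ and $b\in\wE^s$ is $a'\cdot b'$. Here $a'$ is obtained from $a$ by $s$ last cofaces, and $b'$ from $b$ by $r$ zeroth cofaces. So $a'$ is supported on sets using only the first $r$ colours, and $b'$ on sets using only the last $s$. The only surviving term has $U=T_1\cup\dots\cup T_r$, and it equals \eqref{cup}.
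\end{proof}

\section{Deformation cohomology of free symmetric categories}

We first compute the cohomology of $P$ and then that of $\Gamma(P)$.

\subsection{Complexes of cyclic invariants}

Write $m=dq$, where $q$ is the largest power of $p$ dividing $m$ (and $q=1$ if $p=0$). Let $\tau=(-1)^{m-1}g$, acting on $Z_m(A)$, and put
$$N_m=\ker(\tau^q-1)=\ker(\tau-1)^q .$$
This is a module over $k[\omega]/(\omega^q)$ with $\omega=\tau-1$. Whatever its dimension, it is a direct sum of \emph{Jordan blocks} $k[\omega]/(\omega^s)$ of sizes $1\le s\le q$. Define
\begin{equation}\label{deg}
\Deg(m,s)=\begin{cases}\{m\}&\text{if } s=q,\\ \{j\in\bZ\mid dp^i+2\le j\le m\}&\text{if } p^i\le s<p^{i+1}\le q.\end{cases}
\end{equation}

\begin{prop}\label{cyc}
The space $H^*(P_m)$ has a basis with one element of degree $j$ for each Jordan block of $N_m$ and each $j\in\Deg(m,s)$, where $s$ is the size of the block.
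\end{prop}
\begin{proof}
The realisation of $\bS^{\wedge m}$ is the one point compactification $S^V$ of the regular representation $V=\bR[G]$. By \eqref{pm}, $H^*(P_m)$ is the reduced Bredon cohomology $\widetilde H^*_G(S^V;Z_m(A))$ for the coefficient system $G/H\mapsto Z_m(A)^H$. It is invariant under equivariant homotopies and can be computed from the equivariant cellular cochains of any $G$-CW structure \cite{br}.

\emph{Reduction to the Sylow subgroup.} Write $G=Q\times D$ with $|Q|=q$ and $D=\langle g^q\rangle$. Since $d$ is invertible in $k$,
$$H^*(P_m)=\widetilde H^*_Q(S^V;Z_m(A))^D.$$
We claim that the $Q$-map $g^q:S^V\to S^V$ induces multiplication by $(-1)^{d-1}$. It acts on $V=\bR[D]\ot\bR[Q]$ through an element of $O(\bR[D])$ with determinant $(-1)^{d-1}$. If $d$ is odd, it is therefore $Q$-homotopic to the identity. If $d$ is even, it is $Q$-homotopic to the change of sign on one copy of $\bR[Q]$. In this case $q$ is odd, so $\bR[Q]$ is the sum of $\bR$ and a complex representation. On the latter, $-1$ is joined to $1$ by complex scalars. What remains is a reflection in a trivial summand, which induces $-1$. This proves the claim.

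Since $(-1)^{d-1}=(-1)^{(m-1)q}$, the generator of $D$ acts on the cohomology through the operator $\tau^q$ on the coefficients. Hence $H^*(P_m)=\widetilde H^*_Q(S^V;N_m)$. The sign character of $Q$ is trivial over $k$, so $\tau$ acts on $N_m$ as a generator of $Q$. We identify $k[Q]=k[\omega]/(\omega^q)$ accordingly. It now suffices to treat a single block $N=k[\omega]/(\omega^s)$.

\emph{Cells.} We use the standard cell structure on a representation sphere of a cyclic $p$-group (compare \cite{hhr}). Start with $S^{V^Q}$, which has one fixed cell of dimension $d$ besides the base point. Add the non-trivial irreducible summands $L$ of $V$ one at a time, in order of decreasing kernel $H$. If $W$ is the sum of the previous summands, then $H$ acts trivially and $Q/H$ acts freely on $W\times(L\setminus0)$. Cutting $L\setminus0$ into rays and sectors gives one orbit of cells of type $Q/H$ in each dimension $j$ with $\dim W<j\le\dim W+\dim L$.

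The subgroup of index $q'$ in $Q$ fixes a subspace of dimension $dq'$. So the reduced cellular chains are
$$C_j=k[\omega]/(\omega^{q_j}),\qquad d\le j\le m,$$
where $q_j$ is the least divisor of $q$ with $dq_j\ge j$. The homology of this complex is $k$ in degree $m$ and zero elsewhere.

Exactness determines the differentials. For suitable generators, $C_j\to C_{j-1}$ is multiplication by $\omega^{e_j}$, where $e_{d+1}=0$ and $e_{j+1}=q_{j-1}-e_j$. For $j\ge d+2$ the inequality $q_j>q_{j-1}$ forces $j-1=dp^i$ with $i\ge1$, and hence $j\not\equiv m\pmod 2$. Induction starting from $e_{d+2}=1$ now gives
\begin{equation}\label{ej}
e_j=\begin{cases}1,&j\equiv m\pmod2,\\ q_{j-1}-1,&j\not\equiv m\pmod 2,\end{cases}\qquad d+2\le j\le m.
\end{equation}

\emph{Cohomology of $\Hom_Q(C_*,N)$.} Suppose that $j<m$, and that either $j=d$ or $q_{j-1}\le s$. By exactness a cocycle $C_j\to N$ factors through the image of $C_j$ in $C_{j-1}$ (with $C_{d-1}=0$). It extends to $C_{j-1}$, because $N$ is injective over $k[\omega]/(\omega^s)$. So $H^j=0$.

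If $s=q$, this applies to all $j<m$. By injectivity $H^m=\Hom_Q(k,N)$, which is one dimensional.

Now let $p^i\le s<p^{i+1}\le q$. The argument applies to all $j\le dp^i+1$ with $j<m$. The case $j=m\le dp^i+1$ occurs only for $m=p=2$, and then the complex is the identity map of $N$. For $j\ge dp^i+2$ we have $q_{j-1}>s$, so the terms of degrees $j-1$ and $j$ both equal $N$. By \eqref{ej} the map between them is $\omega$ if $j\equiv m\pmod2$ and zero otherwise. Hence $H^j$ is the cokernel or the kernel of $\omega$ on $N$, and both are one dimensional.
\end{proof}

\subsection{Divided powers and Eilenberg--MacLane spaces}

For $j\ge1$ let $X_j=\Delta^j/\partial\Delta^j$ and
$$\cK_j=H^*\big(\Gamma(\wC^*(X_j))\big).$$
We give $\cK_j$ a second grading, in which $\Gamma^w$ has weight $w$. We write $\cK_j\langle m\rangle$ for the same algebra with all weights multiplied by $m$. Additively, the next lemma is the classical splitting of the cohomology of symmetric products \cite{do}.

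\begin{lem}\label{em}
The graded algebra $\cK_j$ is isomorphic to $H^*(K(\bZ,j);k)$.
\end{lem}
\begin{proof}
An $r$-simplex of the infinite symmetric product $SP^\infty X_j$ is a finite unordered family $\{x_1,\dots,x_n\}$ of $r$-simplices of $X_j$, in which base points may be deleted. An element $\gamma\in\Gamma^w(\wC^r(X_j))$ is a symmetric function of $w$ simplices which vanishes if one of them is the base point. Put
$$\Xi(\gamma)\{x_1,\dots,x_n\}=\sum_{I\subset\{1,\dots,n\},\ |I|=w}\gamma(x_I).$$
This defines a cosimplicial map $\Xi:\prod_w\Gamma^w(\wC^*(X_j))\to C^*(SP^\infty X_j)$. It is bijective by M\"obius inversion.

Let $\gamma,\gamma'$ have degrees $r,s$. Denote by $fx$ and $bx$ the front $r$-face and the back $s$-face of an $(r+s)$-simplex $x$. Then $\Xi(\gamma)\cup\Xi(\gamma')$ is the sum of $\gamma(fx_I)\gamma'(bx_{I'})$ over all pairs $I,I'$, while $\Xi(\gamma\cup\gamma')$ is the same sum over disjoint pairs. A monotone map $x:\{0,\dots,r+s\}\to\{0,\dots,j\}$ cannot be surjective on both $\{0,\dots,r\}$ and $\{r,\dots,r+s\}$. So one of $fx$, $bx$ is always the base point, and the two sums agree.

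By the Dold--Thom theorem \cite{dt}, $SP^\infty X_j$ is a $K(\bZ,j)$. Its cohomology is finite dimensional in each degree, so on cohomology the product over $w$ is a direct sum.
\end{proof}

These algebras are known by the work of Cartan and Serre \cite{ca,se}. In every characteristic $\cK_1$ is exterior on one generator. For $p=0$ the algebra $\cK_j$ is free graded commutative on the fundamental class, which has degree $j$ and weight $1$. For $p>0$ and $j\ge2$ it is free graded commutative (polynomial if $p=2$) on an explicit set of Steenrod operations applied to this class.

\subsection{Arbitrary endomorphism algebras}

For algebras graded by degree and weight, let $\widehat\bigotimes$ denote the tensor product completed by weight. In each degree it is the direct product of the weight components of the ordinary tensor product.

\begin{thm}\label{main}
Let $A$ be any algebra over any field $k$. There is an isomorphism of graded algebras
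$$H^*(\cS(A))\ \simeq\ \widehat{\bigotimes_{m,\,\beta,\,j}}\ \cK_j\langle m\rangle,\qquad \cK_j\simeq H^*(K(\bZ,j);k).$$
Here $m\ge1$, the index $\beta$ runs over the Jordan blocks of $\tau$ on $Z_m(A)$ with eigenvalue $1$, and $j$ runs over the set $\Deg(m,s)$ defined in \eqref{deg}, where $s$ is the size of $\beta$.
\end{thm}
\begin{proof}
By propositions \ref{split} and \ref{gamma}, $H^*(\cS(A))$ is the completion of $H^*(\Gamma(P))$ by weight.

A complex of vector spaces is homotopy equivalent to its cohomology, and the normalisation of $\wC^*(X_j)$ is $k$ placed in degree $j$. The Dold--Kan correspondence takes chain homotopies to cosimplicial homotopies \cite[\S8.4]{we}. So proposition \ref{cyc} gives cosimplicial homotopy equivalences $\bigoplus_{\beta,j}\wC^*(X_j)\to P_m$.

Any functor applied degreewise preserves cosimplicial homotopies, and $\Gamma$ takes direct sums to tensor products. We obtain a weight preserving homomorphism of cosimplicial commutative algebras
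$$\bigotimes_{m,\beta,j}\Gamma(\wC^*(X_j))\ \to\ \Gamma(P),$$
which is an isomorphism on cohomology. By the Eilenberg--Zilber and K\"unneth theorems, the cohomology ring of a finite tensor product is the tensor product of the cohomology rings. The infinite tensor product is a filtered union of finite ones. Lemma \ref{em} identifies the factors.
\end{proof}

For $p=0$ all blocks have size $s=q=1$. Degree and weight then agree, and the completion has no effect.

\begin{cor}\label{zero}
In characteristic zero $H^*(\cS(A))$ is the free graded commutative algebra on $\bigoplus_{m\ge1}Z_m(A)^\tau$, with the $m$-th summand in degree $m$.
\end{cor}

\begin{cor}\label{frob}
Let $A$ be a finite dimensional symmetric Frobenius algebra with centre of dimension $c$. Then $H^*(\cS(A))$ is the completed $c$-th tensor power of $H^*(\cS)$.
\end{cor}
\begin{proof}
The Frobenius form identifies $Z_m(A)$ with the space of $m$-linear forms $F$ on $A$ such that
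$$F(\dots,a_ib,a_{i+1},\dots)=F(\dots,a_i,ba_{i+1},\dots)\qquad\text{for all } i\in\bZ/m.$$
These are the forms $f(a_1\cdots a_m)$ with $f\in(A/[A,A])^*\simeq Z(A)$. So $Z_m(A)$ is the trivial $G$-module of dimension $c$, that is, the sum of $c$ copies of $Z_m(k)$.
\end{proof}

This covers group algebras of finite groups, the algebras $k[x]/(x^n)$ and finite field extensions.

\begin{cor}\label{ext}
If $A$ has no non-zero finite dimensional two-sided ideals, then $H^*(\cS(A))=\Lambda^*(Z(A))$. For commutative $A$ the converse also holds.
\end{cor}
\begin{proof}
Let $z\in Z_m(A)$ with $m\ge2$. Let $I$ be the smallest subspace of $A$ with $z\in I\ot A^{\ot m-1}$. It is finite dimensional. The equations $b^{(1)}z=zb^{(2)}$ and $zb^{(1)}=b^{(m)}z$ show that it is a two-sided ideal. So under our assumption only $Z_1(A)=Z(A)$ contributes to theorem \ref{main}.

Conversely, let $A$ be commutative with a non-zero finite dimensional ideal. A minimal such ideal is isomorphic, as a module, to a residue field $F$ of finite degree over $k$. This gives a $G$-equivariant embedding $Z_3(F)\subset Z_3(A)$. By the proof of corollary \ref{frob}, $N_3\ne0$. Since $\Deg(3,s)=\{3\}$ for every $s$, the cohomology is not generated in degree one.
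\end{proof}

\subsection{Scalar endomorphisms}

Let $\Omega=\{3\}\cup\{p^a\mid p^a\ge3\}$.

\begin{thm}\label{one}
The algebra $H^*(\cS)$ is the completed tensor product of the algebras
$$\cK_m\langle m\rangle\quad\text{if } p\nmid m,\qquad\qquad \cK_{d+2}\langle m\rangle\ot\cK_{d+3}\langle m\rangle\ot\dots\ot\cK_m\langle m\rangle\quad\text{if } p\mid m.$$
Here $d$ is the prime-to-$p$ part of $m$. The index $m$ runs over odd positive integers if $p\ne2$, and over all positive integers if $p=2$. In particular,
$$H^1(\cS)=k,\qquad H^2(\cS)=0,\qquad H^3(\cS)=\prod_{m\in\Omega}H^3(P_m)\simeq\prod_{m\in\Omega}k .$$
\end{thm}
\begin{proof}
We have $Z_m(k)=k$ and $\tau=(-1)^{m-1}$, so the first statement is a case of theorem \ref{main}. The factor $\cK_1$ occurs once, $\cK_2$ does not occur, and $\cK_3$ occurs once for each $m\in\Omega$. Finally, $\cK_j$ vanishes in degrees strictly between $0$ and $j$, and in degree $j$ it is spanned by the fundamental class.
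\end{proof}

\begin{example}\label{hand}
Let $p\ge5$. We exhibit a class in $H^3(\cS)$ of weight $p$, using only proposition \ref{split} and formula \eqref{pm}. The normalisation of $P_p$ consists of the translation invariant functions on ordered decompositions of $\bZ/p$ into non-empty subsets. For a proper non-empty subset $U\subset\bZ/p$ let $b(U)=|U|^{-1}\sum_{i\in U}i\in\mathbb F_p$. Since $b(U+1)=b(U)+1$, the function
$$\varphi(T_1,T_2,T_3)=b(T_1)-b(T_1\cup T_2)$$
is invariant. It is a cocycle, because it is the differential of the non-invariant cochain $(T_1,T_2)\mapsto b(T_1)$.

Suppose that $\varphi$ is also the differential of an invariant $b'$. Then $b-b'$ takes equal values on nested proper non-empty subsets, so it is constant. This makes $b$ invariant, a contradiction. Thus the horizontal complex of weight $p$ has cohomology below its top degree, contrary to \cite[proposition 4.6]{de}.
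\end{example}

\section{Tensor structures on the free symmetric category}

In this section $R$ is a finite dimensional commutative local $k$-algebra with maximal ideal $\m$ and residue field $k$. The sign $\equiv$ means congruence modulo $\m$, unless another ideal is named. We write $\alpha\sim\alpha'$ if two homomorphisms are conjugate by an element $\equiv1$.

Let $\Def(R)$ be the set of associativity constraints $\Phi\in1+\m\ot E^3$ on $R\ot\cS$, modulo twisting by elements $J\in1+\m\ot E^2$ \cite{da}. Both $\Phi$ and $J$ are required to equal $1$ when one of the arguments is $[0]$. The tangent space $\Def(k[\epsilon])$, where $\epsilon^2=0$, is $H^3(\cS)$.

Let $\cM(R)$ be the set of collections $(u,x)$ with $u\in\m$ and $x=(x_a)_{p^a\ge3}$, $x_a\in\m$, subject to
$$u^{(p-1)/2}=0\qquad\text{if $p$ is odd}.$$
We will construct a natural bijection $\cM(R)\to\Def(R)$.

\subsection{Degenerate affine Hecke algebras}

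The following facts are standard (see \cite{kl,lu}). The degenerate affine Hecke algebra $\cH_n$ is generated by $kS_n$, with simple transpositions $t_i$, and by $k[y_1,\dots,y_n]$. The relations are $t_iy_{i+1}=y_it_i+1$ and $t_iy_j=y_jt_i$ for $j\neq i,i+1$. The monomials $y^e$ form a basis of $\cH_n$ as a right $kS_n$-module. A polynomial symmetric in $y_i,y_{i+1}$ commutes with $t_i$. The algebra $\cH_n$ embeds in $k(y_1,\dots,y_n)*S_n$ by
\begin{equation}\label{emb}
1+t_i=(1+s_i)\frac{v_i+1}{v_i},\qquad v_i=y_{i+1}-y_i,
\end{equation}
where the $s_i$ are the simple transpositions of the skew group algebra.

Let $L_i=\sum_{j<i}(j\ i)\in kS_n$ be the Jucys--Murphy elements. They commute, and their eigenvalues lie in the prime field. For a variable $h$ there is a homomorphism
$$\pi_h:\cH_n\to k[h]S_n,\qquad t_i\mapsto t_i,\quad y_i\mapsto L_i+h .$$
We write $\pi$ for its specialisation at $h=0$. In the next lemma groups act by conjugation.

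\begin{lem}\label{ess}
Suppose that $o\in H^1(S_n,\cH_n)$ restricts to zero on $S_i\times S_{n-i}$ for all $0<i<n$, and that $\pi_h(o)=0$. Then $o=0$.
\end{lem}
\begin{proof}
For $e=(e_1\ge\dots\ge e_n\ge0)$ let $S_e\subset S_n$ be the stabiliser of $e$. It commutes with $y^e$. Since $\sigma y^e=y^{\sigma e}\sigma$ up to terms of lower degree,
$$\cH_n=\bigoplus_e\ \bigoplus_{\sigma\in S_n/S_e}\sigma(y^e\,kS_n)\sigma^{-1}=\bigoplus_e\operatorname{Ind}_{S_e}^{S_n}(y^e\,kS_n).$$
By Shapiro's lemma, restriction to $S_e$ is injective on the cohomology of the $e$-th summand. If $e$ is not constant, then $S_e$ lies in some $S_i\times S_{n-i}$, and so the $e$-th component of $o$ vanishes.

Thus $o=\sum_jz^jo_j$, where $z=y_1\cdots y_n$ is central and $o_j\in H^1(S_n,kS_n)$. The element $\pi_h(z)=\prod_i(h+L_i)$ is a monic polynomial in $h$ with central coefficients. If $o\ne0$, the last non-zero $o_j$ is therefore the leading coefficient of $\pi_h(o)\in H^1(S_n,kS_n)[h]$. This contradicts $\pi_h(o)=0$.
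\end{proof}

\begin{lem}\label{conj}
Let $\iota:RS_n\to R\ot\cH_n$ be the inclusion, and let $\alpha\equiv\iota$ be another homomorphism of $R$-algebras. Suppose that $\pi_h\alpha\sim\pi_h\iota$, and that $\alpha\sim\iota$ after restriction to each $S_i\times S_{n-i}$ with $0<i<n$. Then $\alpha\sim\iota$.
\end{lem}
\begin{proof}
The hypotheses survive conjugation of $\alpha$. Assume that $\alpha\equiv\iota$ modulo $\m^l$. Then $\sigma\mapsto\alpha(\sigma)\sigma^{-1}-1$ defines a class
$$o\in H^1(S_n,\cH_n)\ot\m^l/\m^{l+1}.$$
If $o=0$, a conjugate of $\alpha$ agrees with $\iota$ modulo $\m^{l+1}$. Since $\m$ is nilpotent, it is enough to prove that $o=0$.

Let $\alpha=b\iota b^{-1}$ on $H=S_i\times S_{n-i}$, with $b\equiv1$. Modulo $\m^l$ the element $b$ lies in $(R/\m^l)\ot\cH_n^H$, so it agrees with some $b'\in R\ot\cH_n^H$. Replacing $b$ by $bb'^{-1}$, we may assume that $b\equiv1$ modulo $\m^l$. Hence $o$ restricts to zero on $H$. The same argument, for the group $S_n$ and the algebra $k[h]S_n$, gives $\pi_h(o)=0$. Now apply lemma \ref{ess}.
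\end{proof}

\subsection{A family of associativity constraints}

For $u\in\m$ let $B_n(u)$ be the $R$-algebra with generators $b_1,\dots,b_{n-1}$ and relations
\begin{equation}\label{hecke}
b_i^2=1,\qquad b_ib_j=b_jb_i\quad(|i-j|>1),\qquad b_ib_{i+1}b_i-b_{i+1}b_ib_{i+1}=u(b_i-b_{i+1}).
\end{equation}
This is a form of the Hecke algebra. It is spanned by $n!$ monomials, since its associated graded algebra for the length filtration is a quotient of the nil-Coxeter algebra.

Each of the families $B_*(u)$, $\cH_*$ and $RS_*$ is a multiplicative sequence in the sense of \cite{dm}. That is, shifting indices gives associative homomorphisms $\mu_{i,j}$ from the tensor product of the $i$-th and $j$-th members to the $(i+j)$-th.

Fix $(u,x)\in\cM(R)$, and assume for the moment that almost all $x_a$ vanish. Put
$$\At(v)=\sum_{j:\ u^j\ne0}\frac{(-u)^jv^{2j+1}}{2j+1}.$$
The denominators are invertible by the definition of $\cM$. Since $\At(v)\equiv v$, this polynomial has a compositional inverse $\Tn\in R[v]$. These two polynomials are specialisations of $\arctan(\sqrt u\,v)/\sqrt u$ and $\tan(\sqrt u\,v)/\sqrt u$. Define
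$$\phi(v)=v+\sum_ax_a(v^p-v)^{p^{a-1}},\qquad\qquad\ell(v)=\Tn\big(\At(1)\,\phi(v)\big).$$
Then $\ell(v)\equiv v$, $\ell(0)=0$, $\ell(1)=1$, $\ell(-v)=-\ell(v)$, and
\begin{equation}\label{tan}
\ell(v)+\ell(v')+\ell(v'')=u\,\ell(v)\ell(v')\ell(v'')\qquad\text{when } v+v'+v''=0 .
\end{equation}
To see \eqref{tan}, let $e$ be minimal with $u^e=0$ in $R$. By the addition formula for the tangent, $\Tn$ satisfies the identity over $\mathbb Q[u]/(u^e)$. Hence it does so over the subring $\bZ_{(p)}[u]/(u^e)$, and then over $R$. The identity passes to $\ell$ because $\phi$ is additive.

Now set
\begin{equation}\label{rho}
\rho(v)=\frac{\ell(v)+1}{v+1}\cdot\frac{v}{\ell(v)}\ \in\ 1+\m[v].
\end{equation}
We have $\rho(1)=1$. This is clear if $p\ne2$. If $p=2$, then $\rho(1)=\ell'(1)=\At(1)\phi'(1)/\At'(1)$. In this case $\At'(1)=\At(1)$, and $\phi'=1$ because only $a\ge2$ occur.

The next formula is modelled on Lusztig's comparison of affine and graded Hecke algebras \cite{lu}. See \cite{hmsz} for related operators attached to arbitrary formal group laws.

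\begin{lem}\label{theta}
The assignment $1+b_i\mapsto(1+t_i)\rho(v_i)$ defines homomorphisms $\theta_n:B_n(u)\to R\ot\cH_n$, compatible with the maps $\mu_{i,j}$. The composites $\bar\theta_n=\pi\theta_n:B_n(u)\to RS_n$ are isomorphisms, and $\bar\theta_2(b_1)=t_1$.
\end{lem}
\begin{proof}
Put $\kappa_{ij}=1/\ell(y_j-y_i)$ and $f_{ij}=1+\kappa_{ij}$. By \eqref{emb} and \eqref{rho} the proposed image of $1+b_i$ is $c_i=(1+s_i)f_{i,i+1}$. Distant $c_i$ commute. Also $c_i^2=2c_i$, because $f_{ij}+f_{ji}=2$.

Let $\Sigma$ be the sum of the elements of $\langle s_1,s_2\rangle$. Moving the $s_i$ past the $f_{ij}$ gives
\begin{align*}
c_1c_2c_1&=\Sigma\,f_{12}f_{13}f_{23}+(f_{12}f_{23}+f_{21}f_{13}-f_{13}f_{23})\,c_1,\\
c_2c_1c_2&=\Sigma\,f_{12}f_{13}f_{23}+(f_{12}f_{23}+f_{32}f_{13}-f_{12}f_{13})\,c_2 .
\end{align*}
Both brackets equal $1+\kappa_{12}\kappa_{23}-\kappa_{12}\kappa_{13}-\kappa_{13}\kappa_{23}$, which is $1+u$ by \eqref{tan}. Hence $c_1c_2c_1-c_2c_1c_2=(1+u)(c_1-c_2)$. This is the last relation of \eqref{hecke} for the elements $c_1-1$ and $c_2-1$. The other indices are handled in the same way, and compatibility with $\mu_{i,j}$ is clear.

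Since $\bar\theta_n(b_i)\equiv t_i$, the map $\bar\theta_n$ is surjective by Nakayama's lemma. It is bijective because $B_n(u)$ is spanned by $n!$ elements. Finally, $\bar\theta_2(1+b_1)=(1+t_1)\rho(t_1)=\rho(1)(1+t_1)=1+t_1$.
\end{proof}

Changing $x_a$ changes $\rho$ by a multiple of $(v^p-v)^{p^{a-1}-1}$. The polynomial $v^p-v$ takes a nilpotent value at $v=L_{i+1}-L_i$. So for fixed $n$ the map $\bar\theta_n$ depends on only finitely many of the $x_a$. We can therefore define $\bar\theta_n$ for every $(u,x)\in\cM(R)$ by truncating $x$. This gives a new multiplicative structure on $RS_*$:
$$\mu'_{i,j}=\bar\theta_{i+j}\circ\mu_{i,j}\circ(\bar\theta_i\ot\bar\theta_j)^{-1}.$$

\begin{prop}\label{quasi}
We have $\mu'_{i,j}\sim\mu_{i,j}$ for all $i,j$.
\end{prop}
\begin{proof}
We may assume that almost all $x_a$ vanish. Put $\alpha_n=\theta_n\bar\theta_n^{-1}$. We prove by induction on $n$ that $\mu'_{i,j}\sim\mu_{i,j}$ for $i+j=n$, and that $\alpha_n\sim\iota$. There is nothing to prove for $n\le1$.

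Let $i+j=n$ with $i,j>0$. By lemma \ref{theta} and the induction hypothesis,
$$\alpha_n\,\mu'_{i,j}=\mu_{i,j}(\alpha_i\ot\alpha_j)\sim\iota\,\mu_{i,j}.$$
Applying $\pi$ gives $\mu'_{i,j}\sim\mu_{i,j}$. Substituting this back gives $\alpha_n\mu_{i,j}\sim\iota\mu_{i,j}$. The map $\theta_n$ involves only differences of the $y_l$, so $\pi_h\theta_n=\bar\theta_n$ and $\pi_h\alpha_n=\pi_h\iota$. Lemma \ref{conj} now gives $\alpha_n\sim\iota$.
\end{proof}

Choose $J_{i,j}\equiv1$ in $RS_{i+j}$ with $\mu'_{i,j}=J_{i,j}\mu_{i,j}J_{i,j}^{-1}$ and $J_{0,n}=J_{n,0}=1$. These elements form an isomorphism between the usual tensor product and the strictly associative one defined by $\mu'$. Transport of structure gives an associativity constraint for the usual tensor product:
\begin{equation}\label{phi}
\Phi_{i,j,l}=\big(J_{i+j,l}(J_{i,j}\ot1)\big)^{-1}J_{i,j+l}(1\ot J_{j,l}).
\end{equation}
Another choice of the $J_{i,j}$ changes $\Phi$ by a twist. We obtain a map, natural in $R$,
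$$\Theta:\cM(R)\to\Def(R).$$

\subsection{The formal moduli space}

For any constraint $\Phi$, the algebras $\End([1]^{\ot n})=RS_n$ form a multiplicative sequence, in which $\Phi$ is used to move brackets \cite[remark 3.2]{de}. Let $t_i^\Phi\in RS_n$ be the transposition in $\End([1]^{\ot2})$, acting on the factors $i$ and $i+1$. It is conjugate to $t_i$ by an element $\equiv1$.

A tensor equivalence induces an isomorphism of such sequences, after conjugation by its iterated tensor constraint. This conjugation is trivial on the commutative algebra $RS_2$. Hence the tuple $(t_1^\Phi,\dots,t_{n-1}^\Phi)$ depends only on the class of $\Phi$, up to simultaneous conjugation. Since $\bar\theta_2(b_1)=t_1$, the same reasoning shows that
\begin{equation}\label{tuple}
(t_i^\Phi)_{i<n}\ \text{ is conjugate to }\ (\bar\theta_n(b_i))_{i<n}\qquad\text{if }[\Phi]=\Theta(u,x).
\end{equation}

Hecke relations are recovered from a tensor structure in a similar way in \cite{kw}. The point of the next lemma is the equation on $u$.

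\begin{lem}\label{obs}
Let $p\ge5$. For any $\Phi$ there is a unique $u\in\m$ such that the $t_i^\Phi$ satisfy \eqref{hecke}. Moreover $u^{(p-1)/2}=0$.
\end{lem}
\begin{proof}
Write $b_i=t_i^\Phi$. In $RS_3=R\times R\times \mathrm{Mat}_2(R)$, each of $b_1,b_2$ has components $1$, $-1$ and a traceless involution. In the matrix factor $b_1b_2+b_2b_1$ is therefore a scalar $\nu\equiv-1$. So the last relation of \eqref{hecke} holds in $RS_3$ with $u=\nu+1$. This $u$ is unique, as $b_1\not\equiv b_2$. Multiplicativity gives \eqref{hecke} for all $n$.

Pass to the local ring $R'=R[\eta]/(\eta^2+u)$, which contains $R$. Put
$$T_i=\frac{b_i+\eta}{1-\eta}\in R'S_p,\qquad\zeta=\frac{1+\eta}{1-\eta}.$$
By \eqref{hecke} the $T_i$ satisfy the braid relations and $(T_i-\zeta)(T_i+1)=0$. Hence $Y=\sum_{\sigma\in S_p}T_\sigma$ satisfies $T_iY=\zeta Y$, that is, $b_iY=Y$.

The $b_i$ generate $R'S_p$ and have augmentation $1$. So $Y$ is a multiple of $\sum_{\sigma\in S_p}\sigma$, and its augmentation is zero. On the other hand, its augmentation is
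$$\prod_{i=1}^p(1+\zeta+\dots+\zeta^{i-1}).$$
The factors with $i<p$ are units. The last one is $(\zeta-1)^{p-1}$, which is a unit times $u^{(p-1)/2}$.
\end{proof}

\begin{lem}\label{tangent}
The map $\Theta:\cM(k[\epsilon])\to H^3(\cS)$ is an isomorphism.
\end{lem}
\begin{proof}
The map is linear by naturality. Give $x_a$ weight $p^a$, and give $u$ weight $3$ (for $p=3$ it is zero and we omit it). The coordinates of $\cM(k[\epsilon])$ are then indexed by their weights $m\in\Omega$, as are those of $H^3(\cS)$ in theorem \ref{one}. To first order
\begin{equation}\label{first}
\ell(v)-v=\frac u3(v^3-v)+\sum_ax_a(v^p-v)^{p^{a-1}},\qquad v(v+1)(\rho(v)-1)=v-\ell(v).
\end{equation}

\emph{Injectivity.} Let $\Theta(u,x)=0$. By \eqref{tuple} the tuple $(\bar\theta_n(b_i))$ is conjugate to $(t_i)$. So $u=0$, $B_n(u)=RS_n$, and every $\bar\theta_n$ is an inner automorphism. In particular $\bar\theta_n$ fixes the central element $L_1+\dots+L_n$. Since $\bar\theta_n$ extends $\bar\theta_{n-1}$, it fixes each $L_i$.

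Put $v=L_{i+1}-L_i$ and apply $\bar\theta_{i+1}$ to the identity $(1+t_i)L_{i+1}-L_i(1+t_i)=v+1$. We get $(v+1)\rho(v)=v+1$. By \eqref{first} this implies $\sum_ax_a(v^p-v)^{p^{a-1}}=0$.

Suppose that $a$ is minimal with $x_a\ne0$, and let $N=p^a$. As $v^p-v$ is nilpotent, it follows that $v^N=v^{N/p}$ for all $i$. Take $i>N$. The $(N+1)$-cycle $(1\ \ i{+}1)(2\ \ i{+}1)\cdots(N\ \ i{+}1)$ is not a product of fewer than $N$ transpositions. A factorisation of it into $N$ transpositions cannot involve the letter $i$, and there is exactly one in which every factor involves $i+1$. So this cycle has coefficient $1$ in $v^N$ and $0$ in $v^{N/p}$, a contradiction.

\emph{Surjectivity.} Suppose that all coordinates of $(u,x)$ of weight greater than $m$ vanish. By \eqref{first}, $\rho=1+\epsilon r$ with $\deg r\le m-2$, and
$$\bar\theta_n(b_l)=t_l+\epsilon(1+t_l)\,r(L_{l+1}-L_l).$$
Let $F\subset kS_n$ be the span of the products of at most $m-1$ transpositions. It is a direct summand for the conjugation action.

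Write $\mu'_{i,j}(\sigma)=\sigma(1+\epsilon c(\sigma))$ for $\sigma\in S_i\times S_j$. On a generator $t_l$, the value of the cocycle $c$ is a difference of two elements of the form $(1+t_l)r(v)$, with $v$ a linear combination of transpositions. So $c$ takes values in $F$. It is a coboundary by proposition \ref{quasi}. Projecting to $F$, we can choose $J_{i,j}\in1+\epsilon F$.

Then \eqref{phi} gives $\Phi=1+\epsilon\varphi$, where $\varphi$ and hence $\Psi^{-1}(\varphi)$ take values in $F$. No cycle of length $m'>m$ lies in $F$, so the component of $\Psi^{-1}(\varphi)$ in $P_{m'}$ vanishes. Thus $\Theta$ maps the part of weight at most $m$ into the part of weight at most $m$. These parts have the same finite dimension. By injectivity the image of $\Theta$ contains $\bigoplus_{\Omega}k$.

The weight $m$ component of $\Theta(u,x)$ is determined by the $\bar\theta_n$ with $n\le m$, and so by finitely many coordinates. Hence $\Theta$ is the transpose of an endomorphism of $\bigoplus_\Omega k$. By the previous paragraph this endomorphism is injective, so $\Theta$ is surjective.
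\end{proof}

\begin{thm}\label{moduli}
Over any field $k$ the map $\Theta:\cM(R)\to\Def(R)$ is bijective for all $R$. Thus the formal moduli space of tensor structures on $\cS$ is the formal neighbourhood of the origin in the spectrum of
$$k[u]\quad(p=0),\qquad k[u,x_2,x_3,\dots]\quad(p=2),\qquad k[u,x_1,x_2,\dots]/(u^{(p-1)/2})\quad(p\text{ odd}).$$
\end{thm}
\begin{proof}
We use induction on $\dim R$. Let $I\subset\m$ be a non-zero ideal with $\m I=0$, and let $\bar R=R/I$.

We first check that $H^3(\cS)\ot I$ acts simply transitively on the non-empty fibres of $\Def(R)\to\Def(\bar R)$. Two constraints in one fibre agree modulo $I$ after a twist. They then differ by a cocycle with coefficients in $I$, so the action is transitive.

For freeness, note that a twist of the form $a_{X\ot Y}^{-1}(a_X\ot a_Y)$, with $a\in1+\m\ot E^1$, fixes every constraint. Conversely, the leading $\m$-adic term of $J-1$, for a twist $J$ fixing a constraint, is a $2$-cocycle. Since $H^2(\cS)=0$, successive approximation shows that $J$ has the above form. The same holds over $\bar R$, so a twist fixing $\Phi$ modulo $I$ lifts to one fixing $\Phi$. Hence, if $\Phi+\varphi$ with $\varphi\in I\ot E^3$ is a twist of $\Phi$, we may take the twist to be $1$ modulo $I$. Then $\varphi$ is a coboundary.

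Likewise $\cM(k[\epsilon])\ot I$ acts simply transitively on the non-empty fibres of $\cM(R)\to\cM(\bar R)$. Both actions are induced by the addition map $R\times_k(k\oplus I)\to R$ (compare \cite{sc}), so $\Theta$ is equivariant by naturality. By lemma \ref{tangent} it maps each non-empty fibre bijectively onto the corresponding fibre.

By the induction hypothesis it remains to show that $(\bar u,\bar x)\in\cM(\bar R)$ lifts to $\cM(R)$ whenever $\Theta(\bar u,\bar x)$ lifts to a class $[\Phi]\in\Def(R)$. Only the lifting of $\bar u$ for $p\ge5$ needs an argument. Lemma \ref{obs} attaches to $\Phi$ an element $u\in\m$ with $u^{(p-1)/2}=0$. By \eqref{tuple} and the uniqueness in that lemma, $u$ reduces to $\bar u$.
\end{proof}

\begin{remark}
By construction, the category with constraint $\Theta(u,x)$ is tensor equivalent, through the maps $\bar\theta_n$, to the Schur--Weyl category of the sequence $B_*(u)$. So constraints with the same $u$ and different $x$ are related by an autoequivalence of the underlying linear category, although they are never related by a twist.
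\end{remark}

\end{document}
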